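\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cV{\mathcal V}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\Tr{\mathrm{Tr}}
\def\Trig{\mathrm{Trig}}
\def\norm#1{\|#1\|}

\title[Beurling-Fourier algebras]{Beurling-Fourier algebras: growth of weights, spectrum and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any compact group $G$ and any weight on $\wh G$, central or not, we prove that the growth rate of the weight along the tensor powers of a representation $\pi$ equals the maximum of $\norm{\pi(\theta)}$ over the spectrum of the Beurling-Fourier algebra. Hence the spectrum is $G$ exactly when the weight is nonexponential. This answers a question of Ludwig, Spronk and Turowska, whose conjecture on quotient groups we also prove. We determine which sets occur as spectra for compact Lie groups, and we show that regularity is equivalent to a Beurling-Domar condition. Finally, we disprove the conjecture of Giselsson and Turowska that the spectrum lies in the complexification for every locally compact group: for the motion group of $\R^3$ it can be infinite-dimensional.
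\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact abelian group and $\omega\geq1$ a submultiplicative function on $\wh G$. Two classical theorems relate the Beurling algebra $\ell^1_\omega(\wh G)$ to the growth of $\omega$. Its spectrum is $G$ if and only if the Gelfand-Raikov-Shilov condition $\omega(\chi^n)^{1/n}\to1$ holds for all $\chi$ in $\wh G$. It is regular if and only if the Beurling-Domar condition $\sum_n n^{-2}\log\omega(\chi^n)<\infty$ holds for all $\chi$; see \cite{domar}.

For an arbitrary compact group, Ludwig, Spronk and Turowska \cite{lst} attached to a weight $\omega$ on $\wh G$ a Beurling-Fourier algebra $A_\omega(G)$, and realised its spectrum $G_\omega$ inside the complexification $G_\C$. They proved that $G_\omega=G$ if $\omega$ is symmetric and nonexponential, and asked whether exponential growth forces $G_\omega\neq G$. They conjectured that $G_\omega$ maps onto the corresponding spectrum for each quotient of $G$. They also obtained regularity for symmetric polynomial weights on connected groups. Their weights are the central ones among the operator weights $W$ of Lee and Samei \cite{ls} and of Ghandehari, Lee, Ludwig, Spronk and Turowska \cite{gllst}. We work with operator weights throughout, and assume neither symmetry of the weight nor connectedness of the group.

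In Section~\ref{sec:spectrum} we prove that the spectrum $G_W$ satisfies
\[
\lim_{n\to\infty}\norm{\pi^{\otimes n}(W)}^{1/n}=\max_{\theta\in G_W}\norm{\pi(\theta)}
\]
for every finite-dimensional unitary representation $\pi$. It follows that $G_W=G$ if and only if $W$ is nonexponential. In the same section we prove the conjecture on quotients, and we show that for a compact Lie group the possible spectra are exactly the non-empty, compact, left invariant, polynomially convex subsets of $G_\C$. In Section~\ref{sec:regular} we show that, for $W$ bounded below, $A_W(G)$ is regular if and only if
\[
\sum_{n=1}^\infty\frac{\log\norm{\pi^{\otimes n}(W)}}{n^2}<\infty\quad\text{for all }\pi\in\wh G .
\]
Thus both classical theorems hold for all compact groups.

It is natural to ask whether compactness is needed for the spectrum to lie in a complexification. Giselsson and Turowska \cite{gt} proved such an inclusion for all weights on [SIN]-groups, and for weights extended from abelian or compact subgroups of any locally compact group. They conjectured that it always holds. In Section~\ref{sec:noncompact} we show that it fails for $\R^3\rtimes\mathrm{SO}(3)$ and for $\mathrm{SL}_2(\C)$, where the spectrum need not embed in any finite-dimensional manifold.

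We note that spectra were computed for several families of weights on particular Lie groups in \cite{gllst}; see also \cite{leelee}. The paper \cite{gllst} also proves regularity for polynomially growing weights and gives some non-regular examples. Recently Spronk and Zhang \cite{sz} classified the spectra of Beurling algebras of abelian groups by means of convex sets. For abelian $G$ the results of Section~\ref{sec:spectrum} are contained in their work and in the classical theory.

\section{Weights and Beurling-Fourier algebras}\label{sec:def}

In Sections \ref{sec:def}--\ref{sec:regular}, $G$ is a compact group with normalised Haar measure, and representations are continuous, unitary and finite-dimensional. We follow the notation of \cite{lst}. Thus $d_\pi=\dim\cH_\pi$, the space $\Trig_\pi(G)$ is the span of the coefficients of $\pi$, and $\Trig(G)$ is the union of these spaces. We put $\hat u(\pi)=\int_Gu(s)\pi(s^{-1})\,ds$. The operator, trace and Hilbert-Schmidt norms are $\norm{\cdot}$, $\norm{\cdot}_1$ and $\norm{\cdot}_2$.

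The linear dual $\Trig(G)^\dagger$ is identified with $\prod_{\pi\in\wh G}\cL(\cH_\pi)$ by
\[
\langle u,T\rangle=\sum_{\pi\in\wh G}d_\pi\Tr(\hat u(\pi)\pi(T)).
\]
For reducible $\pi$ we define $\pi(T)$ by taking direct sums. The complexification $G_\C$ is the group of non-zero multiplicative elements of $\Trig(G)^\dagger$, with the topology of pointwise convergence, and we write $u(\theta)=\langle u,\theta\rangle$. For $\theta$ in $G_\C$ we have
\[
(\pi\otimes\pi')(\theta)=\pi(\theta)\otimes\pi'(\theta),\qquad\bar\pi(\theta)=\pi(\theta^{-1})^{\mathrm t},
\]
and $\theta\in G$ exactly when every $\pi(\theta)$ is unitary. See \cite{mckennon,cm} or \cite[\S2]{lst}.

\begin{definition}\rm
A {\it weight} is an element $W$ of $\Trig(G)^\dagger$ for which each $\pi(W)$ is positive and invertible and
\[
(\pi\otimes\pi')(W)^2\leq\pi(W)^2\otimes\pi'(W)^2\qquad(\pi,\pi'\in\wh G).
\]
The {\it Beurling-Fourier algebra} $A_W(G)$ is the completion of $\Trig(G)$ in the norm
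\[
\norm{u}_W=\sum_{\pi\in\wh G}d_\pi\norm{\pi(W)\hat u(\pi)}_1 .
\]
\end{definition}

For any representation $\pi$ we put
\[
\omega(\pi)=\norm{\pi(W)},
\]
so that $\omega(\pi\otimes\pi')\leq\omega(\pi)\omega(\pi')$. The weight is {\it central} if $\pi(W)=\omega(\pi)I$ for each $\pi$ in $\wh G$. Central weights are the weights of \cite{lst}. The following facts are known \cite{gllst,lst}, but we recall the argument.

\begin{proposition}\label{prop:basic}
$A_W(G)$ is a unital commutative Banach algebra. The left translations $\lambda(t)u=u(t^{-1}\cdot)$ form a strongly continuous group of isometric automorphisms of it. Its spectrum is the non-empty compact set
\[
G_W=\{\theta\in G_\C:\norm{\pi(\theta)\pi(W)^{-1}}\leq1\text{ for all }\pi\in\wh G\}.
\]
\end{proposition}

\begin{proof}
The dual norm of $T$ is $\sup_{\pi\in\wh G}\norm{\pi(T)\pi(W)^{-1}}$. Hence for any representation $\pi$
\begin{equation}\label{eq:coeff}
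\norm{(\pi(\cdot)\xi,\eta)}_W\leq\norm{\pi(W)\xi}\,\norm{\eta},
\end{equation}
and equality holds if $\pi$ is irreducible. By the singular value decomposition, each $u$ in $\Trig(G)$ is a sum of coefficients of irreducible representations whose norms add up to $\norm u_W$. Applying (\ref{eq:coeff}) to $\pi\otimes\pi'$ therefore shows that the norm is submultiplicative. Translation by $t$ replaces $\hat u(\pi)$ by $\hat u(\pi)\pi(t^{-1})$, which gives the second statement. The last one holds since $\Trig(G)$ is dense and characters are contractive.
\end{proof}

In particular $GG_W=G_W$. We say that $W$ is {\it bounded below} if $W\geq I$. In this case $G\subset G_W$, and $A_W(G)$ consists of continuous functions on $G$ with $\norm u_\infty\leq\norm u_W$.

We shall use two elementary estimates. The space $\Trig_{\pi^{\otimes n}}(G)$ is spanned by the monomials of degree $n$ in the entries of $\pi$, so
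\begin{equation}\label{eq:dim}
\dim\Trig_{\pi^{\otimes n}}(G)=\sum_{\sigma\in\wh G,\ \sigma\subset\pi^{\otimes n}}d_\sigma^2\leq(n+1)^{d_\pi^2}.
\end{equation}
For $u$ in this space the Cauchy-Schwarz inequality then gives
\begin{equation}\label{eq:cs}
\norm u_W^2\leq(n+1)^{d_\pi^2}\sum_{\sigma\in\wh G}d_\sigma\norm{\sigma(W)\hat u(\sigma)}_2^2 .
\end{equation}

\section{The spectrum of $A_W(G)$}\label{sec:spectrum}

\noindent{\bf A spectral radius formula.}
The sequence $\omega(\pi^{\otimes n})$ is submultiplicative, so we may define
\[
\rho_W(\pi)=\lim_{n\to\infty}\omega(\pi^{\otimes n})^{1/n}=\inf_{n\geq1}\omega(\pi^{\otimes n})^{1/n}.
\]
As in \cite{lst}, we call $W$ {\it nonexponential} if $\rho_W(\pi)=1$ for every $\pi$ in $\wh G$. The next result is in the spirit of the joint spectral radius formula for commuting elements of a Banach algebra \cite{soltysiak}. The inequality $\geq$ is the argument used in \cite[\S4]{lst}.

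\begin{theorem}\label{theo:radius}
For every weight $W$ and every representation $\pi$,
\[
\rho_W(\pi)=\max_{\theta\in G_W}\norm{\pi(\theta)}.
\]
\end{theorem}

\begin{proof}
Call the right hand side $r$. For $\theta$ in $G_W$ we have $\norm{\pi(\theta)}^n=\norm{\pi^{\otimes n}(\theta)}\leq\omega(\pi^{\otimes n})$, so $r\leq\rho_W(\pi)$.

For the converse let $d=d_\pi$, and let $\tilde\pi=\pi\otimes I$ act on $L=\cH_\pi\otimes\C^d$. For $\xi,\eta$ in $L$ put $u_{\xi,\eta}=(\tilde\pi(\cdot)\xi,\eta)$. Every element of $\Trig_\pi(G)$ has this form. The functions $u_{\xi,\eta}$ with $\norm\xi=\norm\eta=1$ form a compact subset of $A_W(G)$, and each has spectral radius at most $r$. Fix $\eps>0$. The resolvents $(z-u_{\xi,\eta})^{-1}$ are then uniformly bounded on $|z|=r+\eps$, and Cauchy's formula gives
\begin{equation}\label{eq:powers}
\norm{u_{\xi,\eta}^n}_W\leq C_\eps(r+\eps)^n\qquad(\norm\xi=\norm\eta=1,\ n\geq1).
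\end{equation}

Let $\tau_n$ be the restriction of $\tilde\pi^{\otimes n}$ to the symmetric power $S^nL$, whose dimension is $D_n\leq(n+1)^{d^2}$. Then $u_{\xi,\eta}^n=(\tau_n(\cdot)\xi^{\otimes n},\eta^{\otimes n})$. By polarisation, these functions span $\Trig_{\pi^{\otimes n}}(G)$. Hence every irreducible $\sigma\subset\pi^{\otimes n}$ occurs in $\tau_n$.

The unitary group of $L$ acts irreducibly on $S^nL$. By Schur's lemma, $x=D_n\int(x,\xi^{\otimes n})\xi^{\otimes n}\,d\xi$ for $x$ in $S^nL$, where $d\xi$ is the invariant probability measure on the unit sphere of $L$. Therefore
\[
(\tau_n(\cdot)x,y)=D_n^2\iint(x,\xi^{\otimes n})(\eta^{\otimes n},y)\,u_{\xi,\eta}^n\,d\xi\,d\eta .
\]
Take unit vectors $x,y$ in an irreducible subspace of type $\sigma$. The case of equality in (\ref{eq:coeff}), with (\ref{eq:powers}), gives $\norm{\sigma(W)x}\leq D_n^2C_\eps(r+\eps)^n$. Thus $\omega(\pi^{\otimes n})\leq D_n^2C_\eps(r+\eps)^n$, and $\rho_W(\pi)\leq r+\eps$.
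\end{proof}

We can now answer the question at the end of \cite[\S4]{lst}.

\begin{corollary}\label{cor:grs}
$G_W=G$ if and only if $W$ is nonexponential.
\end{corollary}

\begin{proof}
If $G_W=G$, the theorem gives $\rho_W(\pi)=1$ for all $\pi$. Conversely, let $W$ be nonexponential and $\theta\in G_W$. For $\pi$ in $\wh G$, both $\pi(\theta)$ and $\bar\pi(\theta)=\pi(\theta^{-1})^{\mathrm t}$ are contractions, so $\pi(\theta)$ is unitary. Hence $G_W\subset G$. Equality holds as $G_W$ is non-empty and left invariant.
\end{proof}

\noindent{\bf Quotient groups.}
Let $N$ be a closed normal subgroup and $q:G\to G/N$ the quotient map. The formula $\pi(W^N)=(\pi\circ q)(W)$ defines a weight for $G/N$. Restriction of characters extends $q$ to a map $G_\C\to(G/N)_\C$, whose fibres are the cosets of $N_\C$ \cite[\S4]{lst}. For central weights the next statement is the conjecture made there. The proof is the usual averaging argument of invariant theory.

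\begin{theorem}\label{theo:quotient}
For every weight $W$ we have $q(G_W)=(G/N)_{W^N}$.
\end{theorem}

\begin{proof}
For $\pi$ in $\wh G$, the operator $\int_N\pi(n)\,dn$ is $I$ if $\pi$ factors through $q$, and is $0$ otherwise. Hence $P=\int_N\lambda(n)\,dn$ projects $A_W(G)$ onto a unital subalgebra $B$ which is isometrically isomorphic to $A_{W^N}(G/N)$. Moreover $P(ab)=P(a)b$ for $a$ in $A_W(G)$ and $b$ in $B$. Characters of $A_W(G)$ restrict to characters of $B$, and we must show that every character $\chi$ of $B$ arises in this way.

If $1=\sum_ia_ib_i$ with $a_i\in A_W(G)$ and $b_i\in\ker\chi$, then $1=\sum_iP(a_i)b_i\in\ker\chi$, which is impossible. So $\ker\chi$ lies in a maximal ideal of $A_W(G)$, and the corresponding character extends $\chi$.
\end{proof}

\noindent{\bf The sets which are spectra.}
A compact set $\Sigma\subset G_\C$ is {\it polynomially convex} if it contains every $\theta$ for which $|u(\theta)|\leq\max_\Sigma|u|$ for all $u$ in $\Trig(G)$.

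If $G$ is a Lie group, we fix a faithful representation $\pi_0\cong\bar\pi_0$ which contains the trivial one. Every $\sigma$ in $\wh G$ occurs in a tensor power of $\pi_0$, and we put
\[
\ell(\sigma)=\min\{n\geq1:\sigma\subset\pi_0^{\otimes n}\}.
\]
Note that $\ell(\sigma)\leq\ell(\pi)+\ell(\pi')$ if $\sigma\subset\pi\otimes\pi'$.

\begin{theorem}\label{theo:sets}
Let $\Sigma$ be a non-empty subset of $G_\C$.

{\bf (i)} $\Sigma=G_W$ for some central weight $W$ if and only if $\Sigma$ is compact, polynomially convex and $G\Sigma G=\Sigma$.

{\bf (ii)} If $G$ is a Lie group, then $\Sigma=G_W$ for some weight $W$ if and only if $\Sigma$ is compact, polynomially convex and $G\Sigma=\Sigma$.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{prop:basic} and the inequality $\max_{G_W}|u|\leq\norm u_W$. For sufficiency it is enough to find a weight $W$ with $\Sigma\subset G_W$ such that, for each $u$ in $\Trig(G)$, there are $C,a$ with
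\begin{equation}\label{eq:enough}
\norm{u^n}_W\leq Cn^a\max_\Sigma|u|^n\qquad(n\geq1).
\end{equation}
Indeed, then $|u(\theta)|\leq\max_\Sigma|u|$ for $\theta$ in $G_W$, so $G_W\subset\Sigma$. We shall use the Plancherel formula in the form
\begin{equation}\label{eq:planch}
\int_G|v(s\theta)|^2\,ds=\sum_{\sigma\in\wh G}d_\sigma\norm{\sigma(\theta)\hat v(\sigma)}_2^2\qquad(v\in\Trig(G)).
\end{equation}

{\bf (i)} The function $\omega(\sigma)=\max_{\theta\in\Sigma}\norm{\sigma(\theta)}$ defines a central weight $W$ with $\Sigma\subset G_W$. Replace $\theta$ by $\theta t$ in (\ref{eq:planch}) and integrate over $t$ in $G$. This gives $\sum_\sigma\norm{\sigma(\theta)}_2^2\norm{\hat v(\sigma)}_2^2\leq\max_\Sigma|v|^2$ for $\theta$ in $\Sigma$. Hence $\omega(\sigma)\norm{\hat v(\sigma)}_2\leq\max_\Sigma|v|$ for each $\sigma$. Taking $v=u^n$, we obtain (\ref{eq:enough}) from (\ref{eq:dim}) and (\ref{eq:cs}).

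{\bf (ii)} We construct a measure of Bernstein-Markov type on $\Sigma$. Let $m=2d_{\pi_0}^2$. The set $\pi_0(\Sigma)$ is a compact set of invertible matrices. So for $k\geq0$ there is a set $\Sigma_k\subset\Sigma$ of at most $C2^{km}$ points such that each $\theta$ in $\Sigma$ admits $\theta'$ in $\Sigma_k$ with $\norm{\pi_0(\theta\theta'^{-1})}\leq1+2^{-k}$. If $\ell(\sigma)\leq2^k$, it follows that $\norm{\sigma(\theta\theta'^{-1})}\leq3$, i.e.\ $\sigma(\theta^*\theta)\leq9\,\sigma(\theta'^*\theta')$. Define a finite measure $\mu$ and an element $Q$ of $\Trig(G)^\dagger$ by
\[
\mu=\sum_{k\geq0}2^{-k(m+1)}\sum_{\theta\in\Sigma_k}\delta_\theta,\qquad
\sigma(Q)=\ell(\sigma)^{m+1}\int\sigma(\theta^*\theta)\,d\mu(\theta)\quad(\sigma\in\wh G).
\]
Choosing $k$ with $\ell(\sigma)\leq2^k<2\ell(\sigma)$, we see that $\theta^*\theta\leq cQ$ for all $\theta$ in $\Sigma$, where $c=9\cdot2^{m+1}$. For $\pi,\pi'$ in $\wh G$ we therefore have
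\begin{align*}
(\pi\otimes\pi')(Q)&\leq2^m\bigl(\ell(\pi)^{m+1}+\ell(\pi')^{m+1}\bigr)\int\pi(\theta^*\theta)\otimes\pi'(\theta^*\theta)\,d\mu(\theta)\\
&\leq2^{m+1}c\,\pi(Q)\otimes\pi'(Q).
\end{align*}
Thus $W=(2^{m+1}cQ)^{1/2}$ is a weight, and $\Sigma\subset G_W$. For $v$ in $\Trig_{\pi_0^{\otimes n}}(G)$, formula (\ref{eq:planch}) and the left invariance of $\Sigma$ give
\[
\sum_\sigma d_\sigma\norm{\sigma(W)\hat v(\sigma)}_2^2\leq2^{m+1}c\,n^{m+1}\mu(\Sigma)\max_\Sigma|v|^2 .
\]
Together with (\ref{eq:cs}) this implies (\ref{eq:enough}).
\end{proof}

We do not know whether (ii) holds for every compact group.

\section{Regularity}\label{sec:regular}

In this section, up to Remark~\ref{rem:unbounded}, {\it we assume that $W$ is bounded below}. Call a representation $\pi$ {\it full} if $\pi\cong\bar\pi$ and $\pi$ contains the trivial representation. Every representation is contained in a full one. For full $\pi$, let $\cV_\pi$ be the space of real-valued functions in $\Trig_\pi(G)$, and put
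\[
\Phi_\pi(t)=\max\{\log\norm{e^{iv}}_W:v\in\cV_\pi,\ \norm v_{L^2}\leq t\}\qquad(t\geq0).
\]
This function is continuous, non-negative, non-decreasing and subadditive.

\medskip\noindent{\bf Growth of exponentials.}
We first show that $\Phi_\pi$ and the weight have the same growth.

\begin{lemma}\label{lem:compare}
For each full $\pi$ there is an integer $C$ such that for all $n\geq1$
\begin{align}
\Phi_\pi(n)&\leq\log\omega(\pi^{\otimes Cn})+C\log(n+1),\label{eq:comp1}\\
\log\omega(\pi^{\otimes n})&\leq\Phi_\pi(Cn)+C\log(n+1).\label{eq:comp2}
\end{align}
\end{lemma}

\begin{proof}
Both $\Phi_\pi$ and $n\mapsto\omega(\pi^{\otimes n})$ are non-decreasing, so we may find $C$ separately for the two inequalities. Let $d=d_\pi$.

Choose an integer $C_0$ with $\norm v_W\leq C_0\norm v_{L^2}$ on $\cV_\pi$. Let $\norm v_{L^2}\leq n$, $N=6C_0n$ and $p=\sum_{k\leq N}(iv)^k/k!$. Then
\[
\norm{e^{iv}-p}_W\leq\sum_{k>N}\frac{(C_0n)^k}{k!}\leq\sum_{k>N}2^{-k}\leq1,
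\]
and so $\norm p_\infty\leq2$. As $p\in\Trig_{\pi^{\otimes N}}(G)$, (\ref{eq:cs}) gives $\norm p_W\leq2(N+1)^{d^2/2}\omega(\pi^{\otimes N})$. This proves (\ref{eq:comp1}).

For (\ref{eq:comp2}), identify $\cL(\cH_\pi)$ with the Euclidean space $\R^m$, $m=2d^2$, using the norm $\norm\cdot_2$. Fix a Schwartz function $k\geq0$ on $\R^m$ such that $k\geq1$ on the unit ball and $k(x)=\int g(y)e^{ix\cdot y}\,dy$, with $g$ supported in the unit ball. For $\tau\geq1$ let
\[
K_\tau(s)=k\bigl(\tau(\pi(s)-I)\bigr),\qquad Z_\tau=\int_GK_\tau(s)\,ds .
\]
For $\norm y_2\leq1$, the function $s\mapsto\pi(s)\cdot y$ lies in $\cV_\pi$ and is bounded by $\sqrt d$. Hence $K_\tau\in A_W(G)$ and
\begin{equation}\label{eq:kernel}
\norm{K_\tau}_W\leq\norm g_{L^1}\exp\Phi_\pi(\sqrt d\,\tau).
\end{equation}

Let $b(r)$ be the measure of $\{s:\norm{\pi(s)-I}_2\leq r\}$. For $R\geq1$, a ball of radius $Rr$ in $\pi(G)$ is covered by at most $(2R+1)^m$ balls of radius $r$ with centres in $\pi(G)$. To see this, take a maximal $r$-separated subset and compare Euclidean volumes. By invariance of Haar measure, $b(Rr)\leq(2R+1)^mb(r)$. Since $b(2\sqrt d)=1$, we get
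\begin{equation}\label{eq:mass}
Z_\tau\geq b(1/\tau)\geq(4\sqrt d\,\tau+1)^{-m}.
\end{equation}
The same doubling inequality gives
\[
\int_GK_\tau(s)\,\tau\norm{\pi(s)-I}_2\,ds\leq\sum_{R=1}^\infty R\,b(R/\tau)\sup_{\norm x_2\geq R-1}k(x)\leq C_1Z_\tau,
\]
with $C_1\geq1$ independent of $\tau$.

If $\sigma\subset\pi^{\otimes n}$, then $\norm{\sigma(s^{-1})-I}\leq n\norm{\pi(s)-I}_2$. With $\tau=2C_1n$ we conclude that $\norm{Z_\tau^{-1}\wh{K_\tau}(\sigma)-I}\leq1/2$. So $\wh{K_\tau}(\sigma)$ has an inverse of norm at most $2/Z_\tau$, and
\[
\norm{\sigma(W)}\leq2Z_\tau^{-1}\norm{\sigma(W)\wh{K_\tau}(\sigma)}\leq2Z_\tau^{-1}\norm{K_\tau}_W .
\]
Now (\ref{eq:comp2}) follows from (\ref{eq:kernel}) and (\ref{eq:mass}).
\end{proof}

The next lemma is the main step. As in the abelian case, it rests on the logarithmic integral: {\it if $c\not\equiv0$ is bounded and holomorphic on the upper half-plane, and continuous on its closure, then $\int_\R|\log|c(t)||(1+t^2)^{-1}dt<\infty$}; see \cite[Ch.~III]{koosis}. In the abelian case one applies this to a Fourier transform. Here we apply it to oscillatory integrals, at the price of an error term which has to be absorbed.

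\begin{lemma}\label{lem:necessary}
Suppose that every neighbourhood of $e$ contains the support of a non-zero function in $A_W(G)$. Then $\int_1^\infty\Phi_\pi(t)\,t^{-2}dt<\infty$ for every full $\pi$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\pi$ and $\cV=\cV_\pi$, and let $m=\dim\cV$ and $\eps=1/(48m)$. Left translations act orthogonally on $\cV$, equipped with the $L^2$-norm. So
\[
V=\{s\in G:\norm{\lambda(s)|_{\cV}-I}<\eps/3\}
\]
is an open, symmetric, conjugation invariant neighbourhood of $e$. Choose a non-zero $f$ in $A_W(G)$ supported in $V$. After multiplying by a trigonometric polynomial we may assume that $\int_Gf=1$. Partition $G$ into Borel sets $B_j\subset r_jV$, $j=1,\dots,J$, and put
\[
f_j=\lambda(r_j)f,\qquad h_j=\int_{B_j}\lambda(r)f\,dr .
\]
These functions have norm at most $\norm f_W$, and $\sum_jh_j=1$. Moreover $f_j$ vanishes off $r_jV$ and $h_j$ vanishes off $r_jV^2$.

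Let $u\in\cV$ with $\norm u_{L^2}=1$, and put $c_j(t)=\int_Gf_j(s)e^{itu(s)}\,ds$. For $x$ in $G$ and real $t$, invariance of Haar measure gives
\begin{equation}\label{eq:key}
c_j(t)\,e^{-itu(x)}h_j(x)=\int_Gf_j(sx)\,h_j(x)\,e^{it(u(sx)-u(x))}\,ds .
\end{equation}
The integrand vanishes unless $s\in r_jV^3r_j^{-1}=V^3$. For such $s$ we have $\norm{\lambda(s^{-1})u-u}_{L^2}\leq\eps$. Reading (\ref{eq:key}) as an $A_W(G)$-valued integral, we obtain
\[
|c_j(t)|\,\norm{e^{-itu}h_j}_W\leq\norm f_W^2\exp\Phi(\eps|t|).
\]
Summing over $j$ yields
\begin{equation}\label{eq:absorb}
\log\norm{e^{itu}}_W\leq\psi_u(t)+\Phi(\eps|t|),
\end{equation}
where $\psi_u(t)=\log(J\norm f_W^2)+\sum_j\log^+|c_j(-t)|^{-1}$. The entire function $e^{iz\norm u_\infty}c_j(z)$ is bounded on the upper half-plane, and $c_j(0)=1$. Hence $\int_\R\psi_u(t)(1+t^2)^{-1}dt<\infty$.

Let $u_1,\dots,u_m$ be an orthonormal basis of $\cV$. Put $\psi=\sum_k\psi_{u_k}$ and $\phi_k(y)=\log\norm{e^{iyu_k}}_W\geq0$. If $|\tau|\leq t$, we average the inequality $\phi_k(\tau)\leq\phi_k(\tau+y)+\phi_k(-y)$ over $y$ in $[2t,3t]$ to get
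\[
\phi_k(\tau)\leq\frac1t\int_{t\leq|y|\leq4t}\phi_k(y)\,dy .
\]
Any $v$ in $\cV$ with $\norm v_{L^2}\leq t$ has the form $\sum_k\tau_ku_k$ with $|\tau_k|\leq t$. So (\ref{eq:absorb}) gives
\[
\Phi(t)\leq\frac1t\int_{t\leq|y|\leq4t}\psi(y)\,dy+6m\,\Phi(4\eps t).
\]
Put $I(R)=\int_1^R\Phi(t)t^{-2}dt$. Then
\[
\int_1^R\Phi(4\eps t)\frac{dt}{t^2}=4\eps\int_{4\eps}^{4\eps R}\Phi(t)\frac{dt}{t^2}\leq\Phi(1)+4\eps I(R),
\]
and therefore
\[
I(R)\leq8\int_{|y|\geq1}\frac{\psi(y)}{y^2}\,dy+6m\,\Phi(1)+24m\eps\,I(R).
\]
Since $24m\eps=1/2$ and $I(R)$ is finite, $I(R)$ is bounded independently of $R$.
\end{proof}

\noindent{\bf The Beurling-Domar condition.}
We use the following theorem of Beurling (see \cite{domar}): {\it if $\nu\geq1$ is continuous and submultiplicative on $\R$ and $\int_\R\log\nu(t)\,(1+t^2)^{-1}dt<\infty$, then $L^1(\R,\nu)$ is a regular algebra with spectrum $\R$}. It enters through the functional calculus of Dixmier \cite{dixmier}, which was used for polynomial weights in \cite[\S5]{lst}.

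\begin{theorem}\label{theo:regular}
Let $G$ be a compact group and $W$ a weight which is bounded below. The following are equivalent:

{\bf (i)} $A_W(G)$ is regular;

{\bf (ii)} every neighbourhood of $e$ in $G$ contains the support of a non-zero function in $A_W(G)$;

{\bf (iii)} $\sum_{n\geq1}n^{-2}\log\omega(\pi^{\otimes n})<\infty$ for every $\pi$ in $\wh G$.
\end{theorem}

\begin{proof}
Since $G$ is a closed subset of $G_W$, (i) implies (ii). Lemma~\ref{lem:necessary} and (\ref{eq:comp2}) show that (ii) implies the convergence of the series for full representations, and hence implies (iii).

Assume (iii). Then $W$ is nonexponential, so $G_W=G$ by Corollary~\ref{cor:grs}. We claim that the series in (iii) converges for reducible representations as well. For $\sigma$ in $\wh G$, the sequence $\phi(a)=\log\omega(\sigma^{\otimes a})$ is non-negative and subadditive. So $\phi(a)\leq\frac2{a-1}\sum_{b=1}^{a-1}\phi(b)$ for $a\geq2$, whence $\max_{1\leq a\leq n}\phi(a)\leq2\sum_{b=1}^n\phi(b)/b$. It follows that
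\[
\sum_{n\geq1}n^{-2}\max_{1\leq a\leq n}\phi(a)\leq4\sum_{b\geq1}b^{-2}\phi(b)<\infty .
\]
If $\pi=\bigoplus_i\sigma_i$, then $\omega(\pi^{\otimes n})\leq\prod_i\max_{1\leq a\leq n}\omega(\sigma_i^{\otimes a})$, and the claim follows. By (\ref{eq:comp1}), $\int_1^\infty\Phi_\pi(t)t^{-2}dt<\infty$ for every full $\pi$.

Now let $F\subset G$ be closed and $s\notin F$. Choose a real trigonometric polynomial $u$ with $u(s)=0$ and $u\geq1$ on $F$, and a full $\pi$ with $u\in\cV_\pi$. Beurling's theorem applies to $\nu(t)=\exp\Phi_\pi(\norm u_{L^2}|t|)$. It provides $g$ in $L^1(\R,\nu)$ such that $\varphi(x)=\int g(t)e^{itx}dt$ is $1$ at $0$ and vanishes for $|x|\geq1$. The integral $\int g(t)e^{itu}dt$ converges in $A_W(G)$ to $\varphi\circ u$, which is $1$ at $s$ and $0$ on $F$.
\end{proof}

\begin{example}\rm
Let $G$ be an infinite compact Lie group, let $\beta>0$, and put $\gamma(x)=x/\log^\beta(e^\beta+x)$. This function is increasing and subadditive, so $\omega=\exp(\gamma\circ\ell)$ is a central weight. As $\wh G$ is infinite, $\ell$ takes every positive integer value, and $\log\omega(\pi_0^{\otimes n})=\gamma(n)$. Thus the spectrum is $G$ for every $\beta$, while the algebra is regular exactly when $\beta>1$.
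\end{example}

\begin{remark}\label{rem:unbounded}\rm
Theorem~\ref{theo:regular} also decides regularity for a weight $W$ which is not bounded below. Choose $\theta$ in $G_W$. Then $W'=|W\theta^{-1}|$ is a weight with $W'\geq I$, and $u\mapsto u(\cdot\,\theta)$ extends to an isometric isomorphism of $A_W(G)$ onto $A_{W'}(G)$. So $A_W(G)$ is regular if and only if $\sum_nn^{-2}\log\norm{\pi^{\otimes n}(W\theta^{-1})}<\infty$ for all $\pi$ in $\wh G$.
\end{remark}

\section{Non-compact groups}\label{sec:noncompact}

Let $G$ be a second countable locally compact group and $H=L^2(G)$. The left regular representation $\lambda$ generates $VN(G)$, which is the commutant of the right regular representation $\varrho$. The coproduct is $\Gamma(x)=U^*(x\otimes I)U$, where $U$ is the unitary on $H\otimes H$ given by $(U\xi)(s,t)=\xi(s,st)$. Thus $\Gamma(\lambda(s))=\lambda(s)\otimes\lambda(s)$.

We recall the setting of \cite[\S2]{gt}. A positive {\it weight inverse} is a positive injective $\varpi$ in $VN(G)$ with $\varpi^2\otimes\varpi^2\leq\Gamma(\varpi^2)$. Equivalently, $\varpi\otimes\varpi=\Gamma(\varpi)\Omega$ for a contraction $\Omega$, which is then unique and lies in $VN(G\times G)$. For compact $G$ these are the operators $W^{-1}$ with $W$ bounded below. The Beurling-Fourier algebra $A(G,\varpi)$ consists of the functions
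\[
(\varpi v)(s)=\langle v,\lambda(s)\varpi\rangle\qquad(v\in A(G)),
\]
with pointwise operations and norm $\norm v_{A(G)}$. Its characters are the maps $\varpi v\mapsto\langle v,\sigma\rangle$, where $\sigma$ is a non-zero element of $VN(G)$ with
\begin{equation}\label{eq:char}
\Gamma(\sigma)\Omega=\sigma\otimes\sigma .
\end{equation}
The complexification of $G$ in \cite{gt} is the set of non-zero closed operators $T$ affiliated with $VN(G)$ for which $\Gamma(T)=T\otimes T$. The conjectured inclusion asserts that every such $\sigma$ has the form $T\varpi$ with $T$ in this set. In particular it requires $\varpi\xi\mapsto\sigma\xi$ to be closable.

\medskip\noindent{\bf An estimate for $\mathrm{SU}(2)$.}
Suppose that $G$ has a closed subgroup isomorphic to $\R^3\rtimes\mathrm{SO}(3)$ or to $\mathrm{SL}_2(\C)$. Then there are continuous homomorphisms $\iota:\mathrm{SU}(2)\to G$ and $t\mapsto a_t:\R\to G$ such that
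\begin{itemize}
\item[(a)] each $a_t$ commutes with the image of the diagonal torus; and
\item[(b)] for almost every $k$ in $\mathrm{SU}(2)$, $a_{-t}\iota(k)a_t\to\infty$ as $|t|\to\infty$.
\end{itemize}
In the first case $a_t$ is translation along the axis fixed by the torus, and in the second $a_t=\mathrm{diag}(e^t,e^{-t})$.

Let $\mathrm{SU}(2)$ act on $H$ by $\lambda\circ\iota$. Let $w$ be the self-adjoint operator which equals $1+|l|$ on the subspace where $\mathrm{diag}(\zeta,\bar\zeta)$ acts as $\zeta^l$. Let $\kappa$ be the injective contraction which equals $(1+\log d)^{-1}$ on the isotypic subspace of the irreducible representation of dimension $d$. Let $E$ be the domain of $w$, a Hilbert space with norm $\norm{w\xi}$. The operators $w$ and $\kappa$ commute with each other and with $\varrho$. By (a), $\lambda(a_t)$ is unitary on $E$. All tensor products below are Hilbert space tensor products.

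The trace estimate in the next proof is akin to the one used by Gowers for quasirandom groups \cite{gowers}.

\begin{lemma}\label{lem:su2}
{\bf (i)} $U$ restricts to a contraction $E\otimes E\to E\otimes H$, and there is $C$ such that for $x$ in $E\otimes E$
\[
\norm{(\kappa\otimes I)Ux}_{E\otimes H}\leq C\min\bigl\{\norm{(\kappa\otimes I)x}_{E\otimes E},\ \norm{(I\otimes\kappa)x}_{E\otimes E}\bigr\}.
\]

{\bf (ii)} For each $\xi$ in $E$, $\norm{\kappa\lambda(a_t)\xi}_E\to0$ as $|t|\to\infty$.
\end{lemma}

\begin{proof}
{\bf (i)} The operators $w_2=U^*(w\otimes I)U$ and $\kappa_2=U^*(\kappa\otimes I)U$ are obtained from the diagonal action of $\mathrm{SU}(2)$ on $H\otimes H$ in the same way as $w$ and $\kappa$ are obtained from the action on $H$. We may therefore work on $\cH\otimes\cH'$, where $\cH,\cH'\subset H$ are irreducible of dimensions $d,d'$. Let $n=\max(d,d')$ and $b=w_2(w^{-1}\otimes w^{-1})$. It suffices to prove that
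\[
\norm b\leq1\quad\text{and}\quad\norm{\kappa_2b}\leq C(1+\log n)^{-1}.
\]
In a basis of weight vectors, $b$ is diagonal with entries $\frac{1+|l+l'|}{(1+|l|)(1+|l'|)}$. Hence $0\leq b\leq I$ and $b^2\leq2(w^{-2}\otimes I+I\otimes w^{-2})$.

The irreducible constituents of $\cH\otimes\cH'$ have dimensions $|d-d'|+1,\,|d-d'|+3,\dots,d+d'-1$, and each occurs once. Let $P$ be the projection onto those of dimension at most $n^{1/4}$. Then $\Tr P\leq n^{1/2}$, and if $P\neq0$ then $d,d'\geq n/2$. By Schur's lemma the partial traces of $P$ are the scalars $\Tr P/d$ and $\Tr P/d'$. The weights of the torus on $\cH$ and on $\cH'$ are simple, so $w^{-2}$ has trace at most $\sum_{l\in\mathbb Z}(1+|l|)^{-2}<3$ on each of these spaces. Consequently
\[
\norm{Pb}^2\leq\Tr(Pb^2)\leq6\,\Tr P\Bigl(\frac1d+\frac1{d'}\Bigr)\leq24\,n^{-1/2}.
\]
Since $\norm{\kappa_2(I-P)}\leq4(1+\log n)^{-1}$, the estimate follows.

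{\bf (ii)} We have $\norm{\kappa\lambda(a_t)\xi}_E=\norm{\kappa\lambda(a_t)\eta}$ with $\eta=w\xi$. The eigenvalues of $\kappa$ tend to $0$ as $d\to\infty$. So it suffices to consider the projection $P_d$ onto one isotypic subspace. If $\chi_d$ is the corresponding character, then
\[
\norm{P_d\lambda(a_t)\eta}^2=d\int_{\mathrm{SU}(2)}\overline{\chi_d(k)}\,\bigl(\lambda(a_{-t}\iota(k)a_t)\eta,\eta\bigr)\,dk .
\]
Coefficients of $\lambda$ vanish at infinity, so this tends to $0$ by (b) and dominated convergence.
\end{proof}

\noindent{\bf A spectrum outside the complexification.}
We shall pair vectors $\xi$ with holomorphic $E$-valued functions $F$, requiring that $\kappa\lambda(a_{t_j})\xi$ be very close to $\kappa F(z_j)$ for a sequence $z_j\to0$. Part (i) of the lemma makes this condition stable under products. Part (ii) ensures that there are many such pairs.

\begin{theorem}\label{theo:counter}
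Let $G$ be a second countable locally compact group with a closed subgroup isomorphic to $\R^3\rtimes\mathrm{SO}(3)$ or $\mathrm{SL}_2(\C)$. There are a positive weight inverse $\varpi$ and a continuous injection $z\mapsto\sigma_z$ of $\{z\in\ell^2:0<\norm z<1\}$ into the spectrum of $A(G,\varpi)$ such that none of the operators $\varpi\xi\mapsto\sigma_z\xi$ is closable.
\end{theorem}

\begin{proof}
{\it Step 1: an auxiliary algebra.}
Let $\cB$ be the Hilbert space of sequences $f=(f_n)_{n\geq1}$, with $f_n$ in the symmetric power $S^n\ell^2$, for which $\norm f^2=\sum_nn^2\norm{f_n}^2<\infty$. We regard $f$ as the holomorphic function $f(z)=\sum_n\langle f_n,z^{\otimes n}\rangle$ on the open unit ball of $\ell^2$, the pairing being bilinear. Then $|f(z)|\leq2\norm z\norm f$.

Pointwise multiplication extends to a bounded operator $\mu:\cB\otimes\cB\to\cB$. Indeed, if $x$ has components $x_{ab}\in S^a\ell^2\otimes S^b\ell^2$, then $\mu(x)_n$ is the symmetrisation of $\sum_{a+b=n}x_{ab}$. As $\sum_{a+b=n}(1/a+1/b)^2\leq7$, the Cauchy-Schwarz inequality gives
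\[
n^2\norm{\mu(x)_n}^2\leq7\sum_{a+b=n}a^2b^2\norm{x_{ab}}^2 .
\]

Let $\cE=E\oplus(\cB\otimes E)$. We write its elements as $(\xi,F)$, where $F$ is an $E$-valued holomorphic function. Define maps $\cE\to E$, of norm at most $2$, by
\[
p(\xi,F)=\xi,\qquad e_z(\xi,F)=F(z).
\]
Define a bounded operator $\Pi:\cE\otimes\cE\to\cE\otimes H$ to be $U$ on $E\otimes E$, to be $\mu\otimes U$ on $(\cB\otimes E)\otimes(\cB\otimes E)\cong(\cB\otimes\cB)\otimes(E\otimes E)$, and to be $0$ on the two mixed summands. Then
\begin{equation}\label{eq:mult}
(\phi\otimes I)\Pi=U(\phi\otimes\phi)\qquad\text{for }\phi=e_z\text{ and for }\phi=\lambda(a_t)p .
\end{equation}

{\it Step 2: the space $\cD$.}
Let $(y_j)_{j\geq1}$ be a sequence which runs through a countable dense subset of the unit ball of $\ell^2$, taking each value infinitely often. Put $z_j=2^{-j}y_j$ and $M_j=2^{j^2}$. Let $(\eta_k)$ be a dense sequence of non-zero vectors in $E$. By Lemma~\ref{lem:su2} (ii) there are $0<r_1<r_2<\cdots$ with
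\begin{equation}\label{eq:small}
M_j\norm{\kappa\lambda(a_t)\eta_k}_E\leq2^{-j}\qquad(k\leq j,\ |t|\geq r_j).
\end{equation}
Put $t_0=0$ and $t_j=r_1+\dots+r_j$, so that $|t_j-t_i|\geq r_j$ whenever $j\geq1$ and $i\neq j$. Define
\[
\Delta_j=M_j\,\kappa\bigl(\lambda(a_{t_j})p-e_{z_j}\bigr):\cE\to E .
\]
Let $\cD$ be the Hilbert space of all $x$ in $\cE$ for which
\[
\norm x_{\cD}^2=\norm x_{\cE}^2+\sum_{j\geq1}\norm{\Delta_jx}_E^2<\infty .
\]

We claim that $\Pi$ maps $\cD\otimes\cD$ boundedly into $\cD\otimes H$. Write $\alpha=\lambda(a_{t_j})p$ and $\beta=e_{z_j}$. By (\ref{eq:mult}),
\[
(\Delta_j\otimes I)\Pi=M_j(\kappa\otimes I)U\bigl[(\alpha-\beta)\otimes\alpha+\beta\otimes(\alpha-\beta)\bigr].
\]
We apply one of the two bounds in Lemma~\ref{lem:su2} (i) to each term, and obtain
\[
\norm{(\Delta_j\otimes I)\Pi x}_{E\otimes H}\leq C\norm{(\Delta_j\otimes I)x}_{E\otimes\cE}+2C\norm{(I\otimes\Delta_j)x}_{\cE\otimes E}.
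\]
Squaring and summing over $j$ proves the claim. After multiplying the norm of $\cD$ by a constant, we may assume that $\Pi:\cD\otimes\cD\to\cD\otimes H$ is a contraction.

{\it Step 3: $p$ is injective on $\cD$.}
If $(0,F)\in\cD$, then $\norm{\kappa F(z_j)}_E=O(2^{-j^2})$. Fix a value $y$ of the sequence $(y_j)$. The holomorphic function $\zeta\mapsto\kappa F(\zeta y)$ is $O(2^{-j^2})$ at $\zeta=2^{-j}$ for infinitely many $j$. So all of its Taylor coefficients at $0$ vanish, and $\kappa F(y)=0$. Since $\kappa$ is injective and these $y$ are dense, $F=0$.

{\it Step 4: elements of $\cD$.}
By (\ref{eq:small}), $(\lambda(a_{-t_i})\eta_k,0)\in\cD$ for all $i\geq0$ and all $k$. Taking $i=0$, we see that $p(\cD)$ is dense in $H$. For $f$ in $\cB$ and $n\geq1$ put
\[
x_n(f)=\Bigl(\sum_{i\geq n}f(z_i)\lambda(a_{-t_i})\eta_1,\ f\otimes\eta_1\Bigr).
\]
The series converges in $E$, as $\sum_i|f(z_i)|\leq2\norm f$. For $j\geq n$ the term with $i=j$ cancels in $\Delta_jx_n(f)$, so (\ref{eq:small}) gives
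\[
\norm{\Delta_jx_n(f)}_E\leq M_j\sum_{i\geq n,\ i\neq j}|f(z_i)|\,\norm{\kappa\lambda(a_{t_j-t_i})\eta_1}_E\leq2^{1-j}\norm f .
\]
Hence $x_n(f)\in\cD$. Moreover
\begin{equation}\label{eq:nonclos}
p\,x_n(f)\to0\ \text{ as }n\to\infty,\qquad e_zx_n(f)=f(z)\eta_1\ \text{ for all }n.
\end{equation}

{\it Step 5: the weight and its characters.}
The representation $\varrho$ acts unitarily on $E$, hence on $\cE$, and it preserves $\cD$ and its norm. We now regard $p$ and $e_z$ as bounded operators $\cD\to H$; they intertwine $\varrho$. By Steps 3 and 4, $p$ is injective with dense range. So its polar decomposition is $p=\varpi S$, where $\varpi=(pp^*)^{1/2}$ is injective and lies in $VN(G)$, and $S:\cD\to H$ is a unitary intertwiner. Put
\[
\Omega=U^*(S\otimes I)\Pi(S^*\otimes S^*),\qquad\sigma_z=e_zS^*\in VN(G).
\]
Then $\Omega$ is a contraction. For $\phi=p$ and for $\phi=e_z$, (\ref{eq:mult}) gives
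\[
\Gamma(\phi S^*)\Omega=U^*(\phi\otimes I)\Pi(S^*\otimes S^*)=\phi S^*\otimes\phi S^* .
\]
Hence $\varpi$ is a weight inverse, and each $\sigma_z$ satisfies (\ref{eq:char}).

The linear functions in $\cB$ separate the points of the ball. By (\ref{eq:nonclos}), the $\sigma_z$ are therefore distinct, and non-zero for $z\neq0$. If $S^*\xi=(\xi',F)$, then $(\sigma_z\xi,\eta)=(F(z),\eta)$ depends continuously on $z$. So $z\mapsto\sigma_z$ is continuous for the Gelfand topology. Finally, the operator $\varpi\xi\mapsto\sigma_z\xi$ is $px\mapsto e_zx$, $x\in\cD$. Choosing $f$ with $f(z)\neq0$ in (\ref{eq:nonclos}) shows that it is not closable.
\end{proof}

\begin{corollary}
The conjectured inclusion of \cite{gt} fails for the groups in Theorem~\ref{theo:counter}. The spectrum of $A(G,\varpi)$ contains a homeomorphic copy of $[0,1]^n$ for every $n$. In particular, when $G$ is a connected Lie group, it is not homeomorphic to any subset of the universal complexification of $G$.
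\end{corollary}

\begin{proof}
The first statement follows from non-closability. The punctured ball of $\ell^2$ contains cubes of all dimensions, and a continuous injection of a cube into a Hausdorff space is an embedding. By invariance of domain, a finite-dimensional manifold does not contain cubes of all dimensions.
\end{proof}

Our construction needs the subgroup $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$, and it does not determine the class of groups for which the inclusion holds for every weight.

\begin{question}
Does the spectrum of every Beurling-Fourier algebra on the $ax+b$ group, or on $\mathrm{SL}_2(\R)$, lie in the complexification?
\end{question}

\end{document}
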